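\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Cc}{\mathscr{C}_c}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ess}{{\rm ess}}

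\begin{document}

\title{On density in singular ideals and maximal subgroups of isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the singular ideal of an amenable \'etale groupoid is the closure of its intersection with Connes' convolution algebra. We show that this can only fail if some finitely generated group of isotropy elements has a confined maximal subgroup of infinite index. As a consequence, density holds for a class of isotropy groups which contains all amenable linear groups, all metabelian groups and the Grigorchuk group, as well as their extensions with abelian or locally finite kernel. For these groups, we characterise weak containment between arbitrary quasi-regular representations by linear equations. We also prove that a proper uniformly recurrent subgroup of a finitely generated elementary amenable group is never profinitely dense.
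\end{abstract}

\maketitle

\section{Introduction}

The reduced $C^*$-algebra of a non-Hausdorff \'etale groupoid $G$ may contain non-zero functions which vanish on a dense set. They form the singular ideal $J$. The ideal structure of the quotient $C^*_\ess(G)=C^*_r(G)/J$ reflects the dynamics of $G$ \cite{CEPSS,EP,KM}, but to work with this quotient one needs generators for $J$. The natural candidates are the singular functions in Connes' algebra $\Cc(G)$. Brix, Gonzales, Hume and Li used the Hausdorff cover to decide when such functions exist, and asked when $J\cap\Cc(G)$ is dense in $J$ \cite[Questions~4.11~(III)]{BGHL}.

Vanishing of $J$ is now understood for amenable isotropy, by work of Hume \cite{Hume25,Hume26}. Much less is known about density. Mart\'inez and Szak\'acs gave non-amenable counterexamples \cite{MS}. Gonzales and Hume asked whether density holds for every amenable \'etale groupoid \cite[Question~1]{GH}. They reduced this to a problem about the isotropy groups $G_x^x$ and the families $\cX(x)$ of subgroups of $G_x^x$ which occur as units of the essential Hausdorff cover. They solved it when $G_x^x$ is finite-by-nilpotent, and when the members of $\cX(x)$ are all finite, all of finite index or all normal \cite[Theorem~C]{GH}.

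The goal of this paper is to identify a group-theoretic configuration which every amenable counterexample has to contain. Here is a summary.
\begin{itemize}
\item We prove a density criterion for arbitrary amenable, second countable \'etale groupoids which contains the four cases above.
\item We deduce density for many isotropy groups of exponential or intermediate growth, with no condition on $\cX(x)$.
\item For these groups, we determine when one quasi-regular representation is weakly contained in another.
\item We show that, in an elementary amenable group, the remaining configuration cannot be uniformly recurrent.
\end{itemize}
We do not settle \cite[Question~1]{GH} in full: the configuration does occur in some amenable groups (Example~\ref{ex:full}), and our criterion is then inconclusive.

Let us now state the results. A subgroup $X$ of a group $\Lambda$ is \emph{confined} if some finite subset of $\Lambda\setminus\{1\}$ meets every conjugate of $X$. It is \emph{profinitely dense} if it lies in no proper subgroup of finite index. If $\Lambda$ is finitely generated, we call a proper subgroup $X$ \emph{exceptional} if all of the following hold:
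\begin{enumerate}[label=(E\arabic*)]
\item $X$ is confined;
\item $X$ is profinitely dense and lies in no proper normal subgroup;
\item some Chabauty limit of conjugates of $X$ is not finitely generated;
\item the permutation group induced by $\Lambda$ on $\Lambda/X$ has no transitive normal subgroup which is locally finite or abelian.
\end{enumerate}
Every maximal subgroup containing an exceptional subgroup is confined and has infinite index.

\begin{introtheorem}[see Corollary~\ref{cor:groupoid}]\label{A}
Let $G$ be an amenable, second countable \'etale groupoid. If $J\cap\Cc(G)$ is not dense in $J$, then there are $x\in G^{(0)}$, $X\in\cX(x)$ and a finitely generated subgroup $\Lambda\subseteq G_x^x$ such that $X\cap\Lambda$ is exceptional in $\Lambda$.
\end{introtheorem}

Let $\cM$ be the class of groups in which every maximal subgroup of every finitely generated subgroup has finite index in that subgroup. Let $\cM^+$ be the class of groups with a normal subgroup, either locally finite or abelian, whose quotient lies in $\cM$.

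\begin{introcor}[see Corollary~\ref{cor:groupoid}]\label{B}
Let $G$ be an amenable, second countable \'etale groupoid whose isotropy groups lie in $\cM^+$. Then $J\cap\Cc(G)$ is dense in $J$. If $G$ is ample, then the singular ideal $J_\Cz$ of the complex Steinberg algebra is dense in $J$.
\end{introcor}

The class $\cM$ contains all amenable linear groups over arbitrary fields, all metabelian groups and the Grigorchuk group (see \S~\ref{s:Ex}). Since $C^*(G)=C^*_r(G)$ for amenable $G$ \cite[\S~6]{BGHL}, the corollary says that $C^*_\ess(G)$ is the enveloping $C^*$-algebra of $\Cc(G)/(J\cap\Cc(G))$.

Bekka and Kalantar studied when two quasi-regular representations are weakly equivalent \cite{BK}. For amenable groups, Hume answered this when one of the subgroups is trivial and raised the general case \cite[Corollary~B and the subsequent discussion]{Hume26}. We obtain the following answer.

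\begin{introtheorem}[see Corollary~\ref{cor:qr}]\label{C}
Let $\Gamma\in\cM^+$ be countable and amenable, and let $X,Y$ be subgroups of $\Gamma$. Then $\lambda_{\Gamma/Y}$ is weakly contained in $\lambda_{\Gamma/X}$ if and only if, on every finite subset of $\Gamma$, the function $1_Y$ agrees with a rational linear combination of the functions $1_{gXh}$, $g,h\in\Gamma$.
\end{introtheorem}

Our last result restricts exceptional subgroups further.

\begin{introtheorem}[see Theorem~\ref{thm:EA}]\label{D}
Let $\Lambda$ be a finitely generated elementary amenable group. Every non-empty, closed, conjugation-invariant set of proper subgroups of $\Lambda$ has a member which is not profinitely dense. In particular, no proper uniformly recurrent subgroup of $\Lambda$ is profinitely dense.
\end{introtheorem}

Let us explain the idea behind Theorem~\ref{A}. Suppose that every point of a $\Lambda$-set is fixed by one of the subgroups $Y_1,\dotsc,Y_n$. We have to show that a unitary representation which satisfies the linear relations of this action can be decomposed, with bounds, into $Y_i$-fixed vectors. We argue by induction on $n$, so that no normal series of $\Lambda$ is needed. If the $Y_i$ generate $\Lambda$ and the action is transitive, then no block of a non-trivial block system is preserved by all of them. Hence $n$ drops on each block. To pass from the representation to the blocks, we combine Quinn's integrality theorem for fixed rings \cite{Quinn} with the essential version of Maschke's theorem (see \cite{Pas}). Decompositions into pieces fixed by subgroups also appear, for the canonical trace, in \cite{Hume26}.

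The paper is structured as follows. \S~\ref{s:Pre} fixes notation. \S~\ref{s:Res} contains the analytic part of the argument and \S~\ref{s:Fin} the ring-theoretic part. We prove Theorems~\ref{A} and \ref{C} in \S~\ref{s:Dens} and Theorem~\ref{D} in \S~\ref{s:EA}. Examples are discussed in \S~\ref{s:Ex}.

\section{Preliminaries}\label{s:Pre}

\'Etale groupoids are locally compact with Hausdorff unit space, and amenability is understood as in \cite[\S~6]{BGHL}. The algebra $\Cc(G)$ is the span of the spaces $C_c(U)$, for open bisections $U$. The ideal $J$ consists of those $f\in C^*_r(G)$ for which $\{g: f(g)\neq0\}$ has empty interior. For second countable $G$, we let $\cX(x)$ be the fibre over $x$ of the unit space of the essential Hausdorff cover $\tilde G_\ess$ from \cite[\S~4.2]{BGHL}.

Let $\Gamma$ be a countable group. We give the set $\Sub(\Gamma)\subseteq\{0,1\}^\Gamma$ of subgroups the Chabauty topology, which is compact and metrisable. A \emph{family} is a closed, conjugation-invariant subset of $\Sub(\Gamma)$. For example, $\cX(x)$ is a family in $G_x^x$ \cite{Hume25}. A subgroup is \emph{uniformly recurrent} if it belongs to a minimal non-empty family. For a family $\cX$ and a subgroup $\Lambda\subseteq\Gamma$, the set $\cX|_\Lambda=\{X\cap\Lambda:X\in\cX\}$ is a family in $\Lambda$. We write
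\[
\lambda_\cX=\bigoplus_{X\in\cX}\lambda_{\Gamma/X},\qquad
J_\cX=\ker\lambda_\cX\subseteq C^*(\Gamma),\qquad
K_\cX=J_\cX\cap\Cz\Gamma,
\]
with $K_\emptyset=\Cz\Gamma$. All representations of groups are unitary, and $\prec$ denotes weak containment.

\begin{theorem}[Gonzales--Hume {\cite[Theorems~B and 6.3]{GH}}]\label{thm:GH}
Let $G$ be an amenable, second countable \'etale groupoid. Then $J\cap\Cc(G)$ is dense in $J$ if and only if $K_{\cX(x)}$ is dense in $J_{\cX(x)}$ for all $x\in G^{(0)}$. If $G$ is ample, then $J_\Cz$ is dense in $J\cap\Cc(G)$.
\end{theorem}

For $a\in\Cz\Gamma$, set $U(a)=\{X\in\Sub(\Gamma):\lambda_{\Gamma/X}(a)\delta_X\neq0\}$. Whether $X\in U(a)$ only depends on $X\cap\supp(a)^{-1}\supp(a)$, so $U(a)$ is clopen. If $\omega$ is a point of a $\Gamma$-set, then $a\delta_\omega\neq0$ if and only if the stabiliser of $\omega$ lies in $U(a)$. Therefore
\begin{equation}\label{e:K}
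a\in K_\cX\iff U(a)\cap\cX=\emptyset.
\end{equation}

\begin{lemma}\label{lem:K}
Let $\cX$ and $\cX'$ be families in $\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item $K_\cX K_{\cX'}\subseteq K_{\cX\cup\cX'}$, and $K_{\cX|_\Lambda}=K_\cX\cap\Cz\Lambda$ for every subgroup $\Lambda$.
\item If $\cX$ is the intersection of a chain of families $\cX_\alpha$, then $K_\cX=\bigcup_\alpha K_{\cX_\alpha}$.
\item If $\cX$ is the closure of the conjugacy class of $X$, then $K_\cX$ is the annihilator of $\Cz[\Gamma/X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inclusion holds because $K_\cX$ and $K_{\cX'}$ are ideals. The other claims follow from \eqref{e:K}, using that $U(a)$ is compact for (ii) and open for (iii).
\end{proof}

\begin{lemma}\label{lem:min}
Let $\pi$ be an irreducible representation of $\Gamma$ with $\pi(K_\cX)=0$. Then there is a family $\cY\subseteq\cX$ which is minimal subject to $\pi(K_\cY)=0$. Every such $\cY$ is the closure of a single conjugacy class.
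\end{lemma}
\begin{proof}
Existence follows from Zorn's lemma and Lemma~\ref{lem:K}~(ii). We have $\cY\neq\emptyset$ since $\pi(1)\neq0$. If $I,I'$ are ideals of $\Cz\Gamma$ on which $\pi$ does not vanish, then $\pi(I')H_\pi$ spans a dense subspace, so that $\pi(II')\neq0$. By Lemma~\ref{lem:K}~(i), $\cY$ is thus not a union of two proper subfamilies. Hence every non-empty, open, invariant subset of $\cY$ is dense. By Baire's theorem, the saturations of the non-empty members of a countable basis have a common point. Its conjugacy class is dense.
\end{proof}

\section{Resolutions by fixed vectors}\label{s:Res}

\begin{definition}
Finitely generated subgroups $Y_1,\dotsc,Y_n$ of $\Gamma$ \emph{cover} a family $\cX$ if every $X\in\cX$ contains some $Y_i$. A \emph{resolution} of a representation $\pi$ along $Y_1,\dotsc,Y_n$ consists of positive operators $T_1,\dotsc,T_n$ on $H_\pi$ such that $\sum_iT_i=1$ and $\pi(y)T_i=T_i$ for all $y\in Y_i$.
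\end{definition}

\begin{lemma}\label{lem:perm}
The representations admitting a resolution along $Y_1,\dotsc,Y_n$ are closed under direct sums and weak containment. They include $\lambda_{\Gamma/X}$ whenever every conjugate of $X$ contains some $Y_i$.
\end{lemma}
\begin{proof}
The claim about direct sums is clear. Let $\pi\prec\rho$, and let $(T_i)$ be a resolution of $\rho$. By Arveson's extension theorem, $\rho(g)\mapsto\pi(g)$ extends to a unital completely positive map $\theta\colon\mathcal L(H_\rho)\to\mathcal L(H_\pi)$. As $\rho(\Gamma)$ lies in its multiplicative domain, $(\theta(T_i))$ is a resolution of $\pi$. For the last claim, partition $\Gamma/X$ into sets $\Omega_i$ such that $Y_i$ fixes $\Omega_i$ pointwise, and take the projections onto $\ell^2(\Omega_i)$.
\end{proof}

The following F\o lner argument is the only step in the proof of Theorem~\ref{thm:group} which uses amenability.

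\begin{proposition}\label{prop:Folner}
Let $\Gamma$ be amenable and $\cX$ a non-empty family. If $\pi$ admits a resolution along every cover of $\cX$, then $\pi\prec\lambda_\cX$.
\end{proposition}
\begin{proof}
Take $a\in\Cz\Gamma$ and $\varepsilon>0$. Choose a finite non-empty set $F\subseteq\Gamma$ with $|sF\triangle F|\leq\varepsilon^2|F|$ for all $s\in\supp(a)$. Set $E=F\cup\supp(a)F$ and $D=E^{-1}E$. Choose $X_1,\dotsc,X_n\in\cX$ realising all the sets $X\cap D$, $X\in\cX$. The groups $Y_i=\langle X_i\cap D\rangle$ cover $\cX$. Let $(T_i)$ be a resolution along them, and note that $T_i^{1/2}\pi(y)=T_i^{1/2}$ for $y\in Y_i$.

For a coset $c\in\Gamma/X_i$ meeting $E$, put $R_{i,c}=T_i^{1/2}\pi(g)^*$ with $g\in c\cap E$. This does not depend on $g$, because two choices differ on the right by an element of $X_i\cap D$. For $F'\subseteq E$ with $|F'|=|F|$, define
\[
V_{F'}\colon H_\pi\to\bigoplus_i\ell^2(\Gamma/X_i)\otimes H_\pi,\qquad
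V_{F'}\xi=|F|^{-1/2}\sum_{i,c}|c\cap F'|^{1/2}\,\delta_c\otimes R_{i,c}\xi .
\]
Since $\sum_i\|T_i^{1/2}\pi(g)^*\xi\|^2=\|\xi\|^2$ for every $g$, this is an isometry. Let $\rho=\bigoplus_i\lambda_{\Gamma/X_i}\otimes1$. For $s\in\supp(a)$, we have $\rho(s)V_F=V_{sF}\pi(s)$. Using $(\sqrt u-\sqrt v)^2\leq|u-v|$, we also get
\[
\|(V_{sF}-V_F)\xi\|^2\leq\frac1{|F|}\sum_{g\in sF\triangle F}\ \sum_i\|T_i^{1/2}\pi(g)^*\xi\|^2\leq\varepsilon^2\|\xi\|^2 .
\]
Thus $\|V_F^*\rho(s)V_F-\pi(s)\|\leq\varepsilon$, and $\|\pi(a)\|\leq\|\lambda_\cX(a)\|+\varepsilon\|a\|_1$. As $\varepsilon$ was arbitrary, the claim follows.
\end{proof}

\section{Subgroups of finite index}\label{s:Fin}

We need the following special case of the main result of \cite{Quinn}.

\begin{theorem}[Quinn]\label{thm:Quinn}
Let a finite group $Q$ act by automorphisms on a unital complex algebra $B$, and let $z\in B$. Then there is $m\geq1$ such that $z^m$ is a sum of products, each of which is formed from elements of the fixed algebra $B^Q$ and fewer than $m$ factors $z$.
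\end{theorem}

\begin{corollary}\label{cor:Quinn}
Let $S\subseteq B$ be a $Q$-invariant, not necessarily unital subalgebra, and let $p\in S$. Then some power $p^m$ is a sum of products of copies of $p$ and elements of $S^Q$, where each product has at least one factor from $S^Q$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:Quinn} to $z=z_1$ in the free algebra on variables $z_y$, $y\in Q$, which $Q$ permutes by left translation. The fixed algebra is graded. So we may assume that all invariant factors are homogeneous, and keep only the products of total degree $m$. Each of them has an invariant factor of positive degree. Now substitute $y\cdot p$ for $z_y$. Invariants of positive degree are sent to $S^Q$.
\end{proof}

Let $X\subseteq M\subseteq\Lambda$ be groups with $[\Lambda:M]<\infty$, and put $\Omega=\Lambda/X$. For $b\in\Lambda/M$, let $\Omega_b\subseteq\Omega$ be the fibre over $b$, let $\Lambda_b$ be the stabiliser of $b$, and let $K_b\subseteq\Cz\Lambda_b$ be the annihilator of $\Cz\Omega_b$.

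\begin{proposition}\label{prop:block}
Let $\pi$ be a non-zero representation of $\Lambda$ which vanishes on the annihilator of $\Cz\Omega$. Then $H_b=\{\xi\in H_\pi:\pi(K_b)\xi=0\}$ is non-zero for every $b\in\Lambda/M$.
\end{proposition}
\begin{proof}
Write $R=\Cz\Lambda$, $P=R\cap\ker\pi$ and $N_b=\pi(K_bR)$. Let $\Lambda_0$ be the normal core of $M$ and $Q=\Lambda/\Lambda_0$.

Our first claim is that $\bigcap_bN_b=0$. Let $B=\bigoplus_{x\in Q}e_xR$ be the algebraic crossed product of $C(Q)$ by $\Lambda$. Thus the $e_x$ are orthogonal idempotents with sum $1$, and $ge_x=e_{gx}g$. The group $Q$ acts on $B$ by $y\cdot(e_xr)=e_{xy^{-1}}r$, with fixed algebra $R$. The left ideal $S=BP=\bigoplus_xe_xP$ is $Q$-invariant, and $S^Q=P$. Put $e_b=\sum_{x\subseteq b}e_x$. The subalgebra $B'=\bigoplus_be_bR$ acts on $\Cz\Omega$, with $e_b$ acting as the projection onto $\Cz\Omega_b$. Since $e_b$ commutes with $\Cz\Lambda_b$, the elements of $e_bK_bR$ act as zero.

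Take $a\in R$ with $\pi(a)\in\bigcap_bN_b$. For each $b$, write $a=k_b+p_b$ with $k_b\in K_bR$ and $p_b\in P$. Then $p=\sum_be_bp_b$ lies in $S\cap B'$ and acts on $\Cz\Omega$ in the same way as $a=\sum_be_ba$. Corollary~\ref{cor:Quinn} expresses some $p^m$ as a sum of products of $p$ and elements of $P$, each with a factor from $P$. This is an identity in $B'$. Replacing $p$ by $a$, we see that $a^m$ acts on $\Cz\Omega$ in the same way as an element of $P$. By hypothesis, $\pi(a)^m=0$. So every element $t$ of the right ideal $\bigcap_bN_b$ of $\pi(R)$ is nilpotent. Applying this to the positive operator $tt^*$ gives $t=0$, which proves the first claim.

Let us call a subspace of $\pi(R)$ a \emph{module} if it is invariant under left multiplication by $\pi(\Lambda_0)$ and right multiplication by $\pi(R)$. A module is \emph{essential} if it meets every non-zero module non-trivially. Finite intersections of essential modules are essential. As $\Lambda_0$ is normal, left multiplication by $\pi(g)$, $g\in\Lambda$, preserves modules and essential modules.

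Our second claim is that $N_b$ is essential if $H_b=0$. Choose a module $L$ which is maximal subject to $L\cap N_b=0$. Then $N_b\oplus L$ is essential, and so is the finite intersection $E=\bigcap_{g\in\Lambda_b}\pi(g)(N_b\oplus L)$. Moreover, $E$ is $\Lambda_b$-invariant and contains $N_b$. Let $\theta\colon E\to N_b$ be the projection along $L$, and set
\[
\bar\theta(t)=\frac1{[\Lambda_b:\Lambda_0]}\sum_{g\Lambda_0\in\Lambda_b/\Lambda_0}\pi(g)\,\theta(\pi(g)^{-1}t).
\]
This is a $\Lambda_b$-equivariant projection of $E$ onto $N_b$. Its kernel $L'$ satisfies $\pi(K_b)L'\subseteq L'\cap N_b=0$. Hence every operator in $L'$ has range in $H_b=0$. It follows that $L'=0$ and $N_b=E$, proving the second claim.

Since $\pi(g)H_b=H_{gb}$, if one $H_b$ vanishes then all of them do. In that case $\bigcap_bN_b$ is essential, hence non-zero. This contradicts the first claim.
\end{proof}

\section{Density in singular ideals}\label{s:Dens}

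We first treat the two cases which are excluded by condition (E4).

\begin{lemma}\label{lem:normal}
Let $\Lambda$ be finitely generated, $\pi$ an irreducible representation and $\cY$ a family which is minimal subject to $\pi(K_\cY)=0$. Let $X\in\cY$ have dense conjugacy class, and assume that $X$ is proper and satisfies \textup{(E2)}. If \textup{(E4)} fails, then $\pi\prec\lambda_{\Lambda/X}$.
\end{lemma}
\begin{proof}
Write $\Omega=\Lambda/X$ and $\lambda=\lambda_{\Lambda/X}$. Let $L$ be a normal subgroup of $\Lambda$ whose image $\bar L$ in $\operatorname{Sym}(\Omega)$ is transitive, and locally finite or abelian. The set
\[
\cO=\{X'\in\cY:LX'=\Lambda\}
\]
is invariant and contains $X$. It is open in $\cY$ because $\Lambda$ is finitely generated. By minimality of $\cY$, $\pi$ does not vanish on the $^*$-ideal $I=K_{\cY\setminus\cO}$.

For $a\in I$, the compact set $U(a)\cap\cY$ lies in $\cO$ by \eqref{e:K}. Hence, for every finite set $D\subseteq\Lambda$, there is a finite set $E\subseteq\bar L$ such that
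\begin{equation}\label{e:bounded}
D\omega\subseteq E\omega\quad\text{for all }\omega\in\Omega\text{ with }a\delta_\omega\neq0.
\end{equation}

Suppose that $\bar L$ is locally finite. Let $a\in I$ be self-adjoint and take $D=\supp(a)$. By \eqref{e:bounded}, $\lambda(a)$ is block diagonal with respect to the orbits of the finite group $\langle E\rangle$. The blocks have bounded size, and their entries are sums of coefficients of $a$ over subsets of $D$. So only finitely many matrices occur, and the spectrum of $\lambda(a)$ is a finite set $\Sigma$. By Lemma~\ref{lem:K}~(iii), $\prod_{t\in\Sigma}(a-t)$ lies in $K_\cY$. Thus the spectrum of $\pi(a)$ is contained in $\Sigma$. It follows that $\|\pi(c)\|\leq\|\lambda(c)\|$ for all $c\in I$. As $\pi$ is irreducible, it defines a non-degenerate representation of the ideal $\overline{\lambda(I)}$ of $\overline{\lambda(\Cz\Lambda)}$. The canonical extension of this representation sends $\lambda(g)$ to $\pi(g)$. Hence $\pi\prec\lambda$.

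It remains to show that $\bar L$ cannot be abelian. Suppose that it is. Then $\bar L$ acts regularly, and we identify $\Omega$ with $\bar L$, written additively, so that $X$ is the stabiliser of $0$. Every $g\in\Lambda$ acts by an affine map $\omega\mapsto\alpha_g(\omega)+v_g$. Let $C\subseteq\bar L$ be the subgroup fixed by all $\alpha_g$. If $C$ had finite index, then $X$ would fix a point of the finite transitive $\Lambda$-set $\bar L/C$. Condition (E2) would give $C=\bar L$, so that $X$ would be normal, contrary to (E2). Hence $C$ has infinite index.

Take $a\in I$ and apply \eqref{e:bounded} to a finite generating set $D$. The homomorphism $\omega\mapsto(\alpha_g(\omega)-\omega)_{g\in D}$ has kernel $C$, and takes finitely many values on $W=\{\omega:a\delta_\omega\neq0\}$. So $W$ lies in finitely many cosets of $C$. For a character $\psi$ of $\bar L$, the function
\[
f(\omega)=\sum_ga(g)\psi(g\omega)
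\]
is a finite linear combination of characters and vanishes outside $W$. An invariant mean on $\bar L$ therefore sends $|f|^2$ to $0$, and orthogonality of characters gives $f=0$. As $\psi$ was arbitrary, $a\delta_\omega=0$ for all $\omega$. Thus $I\subseteq K_\cY$, which contradicts $\pi(I)\neq0$.
\end{proof}

\begin{theorem}\label{thm:group}
Let $\cX$ be a non-empty family in a countable amenable group $\Gamma$. Assume that, for every finitely generated subgroup $\Lambda$, no member of $\cX|_\Lambda$ is exceptional in $\Lambda$. Then every representation $\pi$ of $\Gamma$ with $\pi(K_\cX)=0$ is weakly contained in $\lambda_\cX$. In particular, $K_\cX$ is dense in $J_\cX$.
\end{theorem}
\begin{proof}
The last assertion follows by applying the first to a faithful representation of $C^*(\Gamma)/\overline{K_\cX}$. By Proposition~\ref{prop:Folner}, it suffices to prove the following statement for all $n\geq0$.
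\begin{quote}
Let $\Lambda\subseteq\Gamma$ be a subgroup and $\cY\subseteq\cX|_\Lambda$ a family covered by $Y_1,\dotsc,Y_n\subseteq\Lambda$. Then every representation $\pi$ of $\Lambda$ with $\pi(K_\cY)=0$ has a resolution along $Y_1,\dotsc,Y_n$.
\end{quote}
We proceed by induction on $n$. If $n=0$, then $\cY=\emptyset$ and $H_\pi=0$. Let $n\geq1$. By Lemma~\ref{lem:K}~(i), we may restrict $\pi$ and $\cY$ and assume that
\[
\Lambda=\langle Y_1,\dotsc,Y_n\rangle .
\]
Now $\pi$ is weakly equivalent to a direct sum of irreducible representations, each of which vanishes on $K_\cY$. By Lemma~\ref{lem:perm}, we may assume that $\pi$ is irreducible. By Lemma~\ref{lem:min}, we may assume that $\cY$ is minimal subject to $\pi(K_\cY)=0$, and choose $X\in\cY$ with dense conjugacy class. As $X$ is not exceptional, one of the following cases occurs.

\emph{Case 1: $X=\Lambda$, or $X$ is not confined.} In the first situation $\pi$ is trivial, and in the second some $Y_i$ is trivial. Either way $\pi(Y_i)=\{1\}$ for some $i$. Take $T_i=1$ and $T_j=0$ for $j\neq i$.

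\emph{Case 2: $X$ lies in a proper normal subgroup $N$.} Then all members of $\cY$ lie in $N$, so $\cY$ is covered by those $Y_i$ which are contained in $N$. There are fewer than $n$ of them, because the $Y_i$ generate $\Lambda$. Apply the induction hypothesis and set the remaining $T_i$ equal to zero.

\emph{Case 3: $X$ lies in a proper subgroup $M$ of finite index.} We use the notation of \S~\ref{s:Fin}. By Lemma~\ref{lem:K}~(iii) and Proposition~\ref{prop:block}, the projections $P_b$ onto the spaces $H_b$ are non-zero. Their sum commutes with $\pi$, so $\sum_bP_b=c\cdot1$ for some $c>0$.

Fix $b$, and let $\cY_b\subseteq\cY$ be the closure of the set of stabilisers of points of $\Omega_b$. It consists of subgroups of $\Lambda_b$, so it is a family in $\Lambda_b$ contained in $\cX|_{\Lambda_b}$. Moreover, $K_{\cY_b}=K_b$. The family $\cY_b$ is covered by those $Y_i$ which lie in $\Lambda_b$, and there are fewer than $n$ of them because $\Lambda_b\neq\Lambda$. The space $H_b$ is $\Lambda_b$-invariant and annihilated by $K_b$. By induction, it carries a resolution $(T_{i,b})_i$ along these $Y_i$. Put $T_{i,b}=0$ for the other indices $i$. Then $T_i=c^{-1}\sum_bT_{i,b}P_b$ defines a resolution of $\pi$.

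\emph{Case 4: every member of $\cY$ is finitely generated.} Let $X'\in\cY$. Containing $X'$ is an open condition, so some conjugate of $X$ contains $X'$. Thus $\Cz[\Lambda/X]$ is a quotient of $\Cz[\Lambda/X']$, and $\pi$ vanishes on the annihilator of the latter. By minimality, the conjugacy class of $X'$ is dense in $\cY$. The countable compact space $\cY$ has an isolated point, which then belongs to every conjugacy class in $\cY$. So $\cY$ is a single conjugacy class, discrete and hence finite. The normaliser of $X$ therefore has finite index, and we are in one of Cases 1--3.

\emph{Case 5: $X$ is proper and satisfies \textup{(E2)}, but not \textup{(E4)}.} Then $\pi\prec\lambda_{\Lambda/X}$ by Lemma~\ref{lem:normal}, and Lemma~\ref{lem:perm} provides the resolution.
\end{proof}

\begin{lemma}\label{lem:M}
A finitely generated subgroup $\Lambda$ of a group in $\cM^+$ has no exceptional subgroups.
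\end{lemma}
\begin{proof}
There is a normal subgroup $L$ of $\Lambda$, locally finite or abelian, with $\Lambda/L\in\cM$. Let $X$ be profinitely dense. If $LX\neq\Lambda$, then $LX$ lies in a maximal subgroup. This subgroup contains $L$ and hence has finite index, a contradiction. So $L$ is transitive on $\Lambda/X$, and (E4) fails.
\end{proof}

\begin{corollary}\label{cor:groupoid}
Theorem~\ref{A} and Corollary~\ref{B} hold.
\end{corollary}
\begin{proof}
The isotropy groups of $G$ are countable and amenable. So Theorem~\ref{A} follows from Theorems~\ref{thm:GH} and \ref{thm:group}. Corollary~\ref{B} then follows from Lemma~\ref{lem:M} and the second part of Theorem~\ref{thm:GH}.
\end{proof}

The cases of \cite[Theorem~C]{GH} are recovered as follows. Finite-by-nilpotent groups lie in $\cM^+$ (see Example~\ref{ex:lin}), families of finite subgroups violate (E3), and proper subgroups which are normal or of finite index violate (E2).

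\begin{corollary}\label{cor:qr}
Theorem~\ref{C} holds.
\end{corollary}
\begin{proof}
Let $K$ be the annihilator of $\Cz[\Gamma/X]$ and $\cX$ the closure of the conjugacy class of $X$. The positive definite function $1_{X'}$, for $X'\in\cX$, is a pointwise limit of functions $1_{gXg^{-1}}$. Hence $\lambda_\cX$ and $\lambda_{\Gamma/X}$ are weakly equivalent. By Theorem~\ref{thm:group} and Lemma~\ref{lem:M}, $\lambda_{\Gamma/Y}\prec\lambda_{\Gamma/X}$ if and only if $\lambda_{\Gamma/Y}(K)=0$. As $K$ is a two-sided ideal, this means that $1_Y$, viewed as a functional on $\Cz\Gamma$, vanishes on $K$. Now $K$ is the joint kernel of the functionals $1_{gXh}$. The claim follows by linear algebra on each finite subset of $\Gamma$. The coefficients can be taken rational because all these functions are rational-valued.
\end{proof}

\section{Elementary amenable groups}\label{s:EA}

Let $\cR$ be the class of groups with the following property: for every finitely generated subgroup $\Lambda$, every non-empty family of proper subgroups of $\Lambda$ has a member which is not profinitely dense.

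\begin{theorem}\label{thm:EA}
The class $\cR$ contains $\cM$ and is closed under subgroups, directed unions and extensions. In particular, it contains all elementary amenable groups.
\end{theorem}
\begin{proof}
Elementary amenable groups are obtained from finite and abelian groups by extensions and directed unions \cite{Chou}. So only closure under extensions requires an argument. Let $\Lambda$ be finitely generated, with a normal subgroup $N$ such that $N,\Lambda/N\in\cR$. Let $\cY$ be a non-empty family of proper subgroups.

Suppose first that $NX\neq\Lambda$ for some $X\in\cY$. Since $\Lambda/N$ is finitely generated, all limits of conjugates of $NX/N$ are proper. Hence there are $g_j\in\Lambda$ such that the images of $g_jXg_j^{-1}$ converge to a subgroup $Z\subseteq\Lambda/N$ which is not profinitely dense. A cluster point of $(g_jXg_j^{-1})$ belongs to $\cY$ and maps into $Z$, so it is not profinitely dense.

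Now suppose that $NX=\Lambda$ for all $X\in\cY$. Let $S$ be a finite symmetric generating set of $\Lambda$ containing $1$. By compactness, there is a finite set $E\subseteq N$ with $S\subseteq EX$ for all $X\in\cY$. In other words,
\begin{equation}\label{e:piece}
S\omega\subseteq E\omega\quad\text{for all }X\in\cY\text{ and }\omega\in\Lambda/X.
\end{equation}
Put $N_j=\langle gEg^{-1}:g\in S^j\rangle\subseteq N$ and $k=|E^{-1}E|+2$. By \eqref{e:piece}, $N_0$ is transitive on each $\Lambda/X$. Thus $\cY|_{N_k}$ consists of proper subgroups of $N_k$. As $N\in\cR$, there is $X\in\cY$ such that $\Omega=\Lambda/X$ has a finite $N_k$-invariant partition $\cP$ with at least two blocks. We will refine $\cP$ to a finite $\Lambda$-invariant partition.

For $0\leq j\leq k-1$, let $\cP_j$ be the common refinement of the partitions $g\cP$, $g\in S^j$. It is $N_1$-invariant, because $g^{-1}N_1g\subseteq N_k$ for these $g$. Let $\omega$ be the base point of $\Omega$, let $O_j$ be its block in $\cP_j$, and set
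\[
D_j=\{d\in E^{-1}E:dO_j=O_j\}=\{d\in E^{-1}E:d\omega\in O_j\}.
\]
These sets decrease, so $D_j=D_{j+1}$ for some $j\leq k-2$. We claim that $\cP_{j+1}$ is $\Lambda$-invariant.

Take $s\in S$ and choose $e\in E$ with $s\omega=e\omega$. Given $\omega'\in O_{j+1}$, choose $e'\in E$ with $s\omega'=e'\omega'$. Since $s\cP_{j+1}$ refines $\cP_j$, we have $s\omega'\in eO_j$. So $d=e^{-1}e'$ maps the point $\omega'\in O_j$ into $O_j$. It follows that $d\in D_j=D_{j+1}$, and $s\omega'=ed\omega'\in eO_{j+1}$. This shows that $sO_{j+1}\subseteq eO_{j+1}$. An arbitrary block of $\cP_{j+1}$ has the form $hO_{j+1}$ with $h\in N_0$, and
\[
shO_{j+1}=(shs^{-1})sO_{j+1}\subseteq(shs^{-1})eO_{j+1}.
\]
The right-hand side is a block because $(shs^{-1})e\in N_1$. So all elements of the symmetric set $S$ map blocks into blocks, which proves the claim. The stabiliser of $O_{j+1}$ in $\Lambda$ is a proper subgroup of finite index containing $X$.
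\end{proof}

This is the first assertion of Theorem~\ref{D}. For the second, observe that the subgroups contained in some conjugate of a given subgroup of finite index form a family. A minimal family which meets it is contained in it.

\section{Examples}\label{s:Ex}

\begin{example}\label{ex:lin}
Let $\Lambda$ be finitely generated, with a nilpotent normal subgroup $N$ such that $\Lambda/N$ is virtually polycyclic. We recall why every maximal subgroup $M$ has finite index. If $N\subseteq M$, this is classical. Otherwise $MN=\Lambda$. The equality $M[N,N]=\Lambda$ would give $N=(M\cap N)[N,N]$, hence $N\subseteq M$ by nilpotency. So $[N,N]\subseteq M$, and $N/(M\cap N)$ is a simple $\mathbb Z[\Lambda/N]$-module. Such modules are finite by Roseblade's theorem \cite{Ros}.

Consequently, $\cM$ contains all nilpotent and all metabelian groups. It also contains every amenable linear group over any field, because its finitely generated subgroups are of the above form by the Tits alternative \cite{Tits} and the Lie--Kolchin--Mal'cev theorem. It follows that $\cM^+$ contains all solvable groups of derived length at most three, as well as the Houghton groups.
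\end{example}

\begin{example}\label{ex:Grig}
All maximal subgroups of the first Grigorchuk group $\mathfrak G$ have finite index \cite{Per}. The same holds for groups abstractly commensurable with $\mathfrak G$, and these include all infinite finitely generated subgroups of $\mathfrak G$ \cite{GW}. Hence $\mathfrak G\in\cM$, and $\cM^+$ contains every restricted permutational wreath product $A\wr_\Omega\mathfrak G$ with $A$ abelian or locally finite. None of these groups is elementary amenable.
\end{example}

\begin{example}
The class $\cM^+$ is closed under subgroups and quotients. Let a countable amenable group $\Gamma\in\cM^+$ act on a second countable, locally compact Hausdorff space. The groupoid of germs is amenable, and its isotropy groups are subquotients of $\Gamma$. So Corollary~\ref{B} applies to every such action of the countable groups in Examples~\ref{ex:lin} and \ref{ex:Grig}.
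\end{example}

\begin{example}\label{ex:full}
Let $\Lambda$ be the derived subgroup of the topological full group of an infinite minimal subshift. It is infinite, finitely generated and simple \cite{Mat}, and it is amenable \cite{JM}. The point stabilisers form an uncountable minimal family. They are confined because $\Lambda$ has two non-trivial elements with disjoint supports. Uncountability gives (E3), and simplicity gives (E2) and (E4). So the stabilisers are exceptional. In particular, Theorem~\ref{D} does not extend to all amenable groups.
\end{example}

By the proof of Theorem~\ref{thm:group}, a positive answer to the following question would settle \cite[Question~1]{GH} for second countable groupoids.

\begin{question}
Let $X$ be an exceptional subgroup of a finitely generated amenable group $\Lambda$. Is every representation of $\Lambda$ which vanishes on the annihilator of $\Cz[\Lambda/X]$ weakly contained in $\lambda_{\Lambda/X}$?
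\end{question}

\begin{thebibliography}{99}

\bibitem{BK} B. Bekka and M. Kalantar, \emph{Quasi-regular representations of discrete groups and associated $C^*$-algebras}, Trans. Amer. Math. Soc. 373 (2020), 2105--2133.

\bibitem{BGHL} K. A. Brix, J. Gonzales, J. B. Hume and X. Li, \emph{On Hausdorff covers for non-Hausdorff groupoids}, arXiv:2503.23203.

\bibitem{Chou} C. Chou, \emph{Elementary amenable groups}, Illinois J. Math. 24 (1980), 396--407.

\bibitem{CEPSS} L. O. Clark, R. Exel, E. Pardo, A. Sims and C. Starling, \emph{Simplicity of algebras associated to non-Hausdorff groupoids}, Trans. Amer. Math. Soc. 372 (2019), 3669--3712.

\bibitem{EP} R. Exel and D. R. Pitts, \emph{Characterizing groupoid $C^*$-algebras of non-Hausdorff \'etale groupoids}, Lecture Notes in Math. 2306, Springer, 2022.

\bibitem{GH} J. Gonzales and J. B. Hume, \emph{On dense subalgebras of the singular ideal in groupoid $C^*$-algebras}, arXiv:2511.04391.

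\bibitem{GW} R. I. Grigorchuk and J. S. Wilson, \emph{A structural property concerning abstract commensurability of subgroups}, J. London Math. Soc. (2) 68 (2003), 671--682.

\bibitem{Hume25} J. B. Hume, \emph{Characterizations of zero singular ideal in \'etale groupoid $C^*$-algebras via compressible maps}, arXiv:2509.07262.

\bibitem{Hume26} J. B. Hume, \emph{Quasi-regular representations, algebraic covers, and singular ideals}, arXiv:2612.01690.

\bibitem{JM} K. Juschenko and N. Monod, \emph{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. (2) 178 (2013), 775--787.

\bibitem{KM} B. K. Kwa\'sniewski and R. Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. 26 (2021), 271--335.

\bibitem{MS} D. Mart\'inez and N. Szak\'acs, \emph{Algebraic singular functions are not always dense in the ideal of $C^*$-singular functions}, arXiv:2510.01947.

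\bibitem{Mat} H. Matui, \emph{Some remarks on topological full groups of Cantor minimal systems}, Internat. J. Math. 17 (2006), 231--251.

\bibitem{Pas} D. S. Passman, \emph{It's essentially Maschke's theorem}, Rocky Mountain J. Math. 13 (1983), 37--54.

\bibitem{Per} E. L. Pervova, \emph{Everywhere dense subgroups of a group of tree automorphisms}, Proc. Steklov Inst. Math. 231 (2000), 339--350.

\bibitem{Quinn} D. Quinn, \emph{Integrality over fixed rings}, J. London Math. Soc. (2) 40 (1989), 206--214.

\bibitem{Ros} J. E. Roseblade, \emph{Group rings of polycyclic groups}, J. Pure Appl. Algebra 3 (1973), 307--328.

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\end{thebibliography}
\end{document}
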